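\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\lap}{\triangle}
\newcommand{\gr}{\nabla f}
\newcommand{\vol}{\,Vol_{\eta}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short proof of the Lichnerowicz type estimate of Ivanov, Petkov and Vassilev for the sub-Laplacian on a compact quaternionic contact manifold of dimension greater than seven. It rests on one pointwise identity: a positive definite operator, applied to the symmetrized horizontal Hessian, gives a tensor whose divergence contains no vertical derivatives. The estimate follows by integrating this divergence against the gradient. We also show by an example that a misprinted coefficient in the 2011 preprint has to be corrected, as it was in the later papers of its authors.
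\end{abstract}

\title[A short proof of the first eigenvalue estimate]{A short proof of the sharp first eigenvalue estimate on a quaternionic contact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Lichnerowicz \cite{Li}, the positive eigenvalues of the Laplacian on a compact $m$-dimensional Riemannian manifold with $Ric\geq (m-1)g$ are at least $m$. Obata \cite{O} showed that only the round sphere attains this value. Greenleaf \cite{Gr} carried the estimate over to strictly pseudoconvex CR manifolds of dimension at least seven, and Li and Luk \cite{LL} treated dimension five. Bounds for other classes of sub-Riemannian manifolds can be found in \cite{Hla,BK}.

The quaternionic contact (qc) version is due to Ivanov, Petkov and Vassilev \cite{IPV1}. Its hypothesis involves the qc-Ricci tensor and the torsion components $T^0$ and $U$ of the Biquard connection, through the tensor
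\begin{equation}\label{L}
L=Ric+\frac{2(4n+5)}{2n+1}\,T^0+\frac{6(2n^2+5n-1)}{(n-1)(2n+1)}\,U .
\end{equation}
Our aim is a simpler proof of their theorem.

\begin{thrm}[\cite{IPV1}]\label{main}
Suppose that a compact qc manifold $(M,g,\mathbb Q)$ of dimension $4n+3>7$ satisfies $L(X,X)\geq k_0\,g(X,X)$ for a constant $k_0>0$ and all horizontal $X$. Then every positive eigenvalue $\lambda$ of the sub-Laplacian obeys
\[
\lambda\geq \frac{n}{n+2}\,k_0 .
\]
\end{thrm}

We know of two earlier proofs. Both must deal with the term $\sum_s\nabla^2f(\xi_s,I_s\gr)$ of the Bochner formula, which involves the Reeb fields $\xi_s$ and has no sign. The proof in \cite{IPV1} follows Greenleaf. It evaluates the integral of this term in two ways, mixes the results with a free parameter, bounds a component of the Hessian by $\sum_s df(\xi_s)^2$, and chooses the parameter so that this last quantity drops out. The proof in the appendix of \cite{IPV3}, see also \cite{IV2}, combines integral identities from \cite{IPV1} with the non-negativity of the $P$-function, established in \cite{IPV2}.

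Here the term is removed before anything is integrated. Let $A$ be the symmetric part of the horizontal Hessian of $f$, and let $\Upsilon A=\sum_sA(I_s\cdot,I_s\cdot)$. Vertical derivatives enter the divergences of $A$ and $\Upsilon A$ through one and the same 1-form, with coefficients $3$ and $-(4n-1)$. They are therefore absent from the divergence of
\[
(4n-1)A+3\Upsilon A .
\]
The eigenvalues of $\Upsilon$ are $3$ and $-1$, so the operator $4n-1+3\Upsilon$ is positive definite when $n>1$. Pairing the divergence with $\gr$ and integrating by parts proves the theorem. The Bochner formula, the two integral lemmas, the parameter, the bound involving $df(\xi_s)$ and the $P$-function are not needed. The whole proof is in Sections~\ref{s:div} and~\ref{s:proof}. It uses only the structure formulas recalled in Section~\ref{s:qc}, on which the earlier proofs also rely.

The two contractions of the Ricci identity that we take already occur in \cite[Section 3]{IPV1}. Two other calculations are close to ours. In \cite[Theorem 3.3]{IPV2} the divergence of the trace-free part of $A+\Upsilon A$ is computed and paired with $\gr$. For that tensor the vertical derivatives survive, and they become part of the $P$-form. In \cite[Lemma 3.2]{IPV3} they are eliminated between two traces, but only for the extremal functions, which satisfy $A=-fg$. Our contribution is the observation that this elimination works for every function and yields a divergence identity which by itself implies the estimate.

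One coefficient calls for comment. The preprint arXiv:1112.0779 of \cite{IPV1} prints $3$ in place of the factor $6$ in the last term of \eqref{L}. This is a slip. The computation in Section~4 of that preprint gives $6$, and the authors state their theorem with $6$ in \cite[Theorem 1.1]{IPV3} and, in an equivalent form, in \cite{IPV2}. Since $U$ has no sign, the two hypotheses cannot be compared directly. We therefore check that the misprinted statement is false.

\begin{thrm}\label{example}
Let $L'$ be the tensor \eqref{L} with $6$ replaced by $3$. For every sufficiently large $n$ there are a qc structure on $S^{4n+3}$ and a constant $k_0>0$ such that $L'\geq k_0g$ on the horizontal space, while the first positive eigenvalue of the sub-Laplacian is less than $\frac{n}{n+2}k_0$.
\end{thrm}

This is proved in Section~\ref{s:example}, which plays no part in the proof of Theorem~\ref{main}.

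\begin{conv}\hfill
\begin{enumerate}[a)]
\item The letters $X,Y,Z$ stand for horizontal vectors, and $s,t$ range over $\{1,2,3\}$.
\item We sum over repeated vectors of a local orthonormal frame $e_1,\dots,e_{4n}$ of the horizontal space.
\item For horizontal 2-tensors, $\langle P,Q\rangle=P(e_a,e_b)Q(e_a,e_b)$ and $\dv P(X)=(\nabla_{e_a}P)(e_a,X)$.
\end{enumerate}
\end{conv}

\section{Quaternionic contact manifolds}\label{s:qc}

This section fixes the notation and states the facts we take from \cite{Biq,IMV,IV}. Throughout, $n>1$.

\subsection{Quaternionic contact structures and the Biquard connection}
A qc structure on $M^{4n+3}$ consists of a distribution $H$ of rank $4n$, a metric $g$ on $H$ and a rank three bundle $\mathbb Q\subset End(H)$ with the following local description. The bundle $\mathbb Q$ is spanned by orthogonal complex structures $I_1,I_2,I_3=I_1I_2=-I_2I_1$, and $H$ is the common kernel of 1-forms $\eta_1,\eta_2,\eta_3$ such that
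\[
d\eta_s(X,Y)=2\omega_s(X,Y),\qquad \omega_s(X,Y)=g(I_sX,Y).
\]
Biquard \cite{Biq} constructed a canonical complement $V$ of $H$, spanned by the Reeb fields $\xi_s$ dual to the $\eta_s$, and a connection $\nabla$ preserving $H$, $V$, $g$ and $\mathbb Q$. Its torsion $T$ satisfies
\begin{equation}\label{tor}
T(X,Y)=2\sum_s\omega_s(X,Y)\xi_s,\qquad T(\xi_s,X)\in H .
\end{equation}
The frames $(I_s)$ and $(\xi_s)$ have the same $so(3)$-valued connection form. Hence the globally defined tensors $\sum_sI_s\otimes I_s$ and $\sum_s\xi_s\otimes\omega_s$ are parallel.

\subsection{Invariant decompositions}
For a horizontal 2-tensor $P$ put $\Upsilon P(X,Y)=\sum_sP(I_sX,I_sY)$. The operator $\Upsilon$ is parallel and self-adjoint, and it preserves symmetric tensors. The quaternion relations give $\Upsilon^2=2\Upsilon+3$, so its eigenvalues are $3$ and $-1$. We write $P_{[3]}$ and $P_{[-1]}$ for the corresponding components of $P$. Note that $\Upsilon g=3g$ and $\Upsilon\omega_s=-\omega_s$.

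\subsection{Torsion and curvature}
Let $R$ be the curvature of $\nabla$, with the last index lowered by $g$, and set
\[
Ric(X,Y)=R(e_a,X,Y,e_a),\qquad 8n(n+2)S=Ric(e_a,e_a),\qquad 4n\,\tau_s(X,Y)=R(e_a,I_se_a,X,Y).
\]
By \cite[Theorem 3.12 and Corollary 3.14]{IMV}, in the form recorded in \cite[Section 2]{IV}, there are trace-free symmetric tensors $T^0$ and $U$ on $H$, with $\Upsilon T^0=-T^0$ and $\Upsilon U=3U$, such that
\begin{equation}\label{structure}
\begin{aligned}
g(T(\xi_s,I_sX),Y)&=\tfrac14\big[T^0(X,Y)-T^0(I_sX,I_sY)\big]-U(X,Y),\\
\tau_s(I_sX,Y)&=\tfrac{n+2}{2n}\big[T^0(X,Y)+T^0(I_sX,I_sY)\big]+Sg(X,Y),\\
Ric&=2(n+2)Sg+(2n+2)T^0+(4n+10)U .
\end{aligned}
\end{equation}
Summing the first two lines over $s$ gives
\begin{equation}\label{sums}
\sum_sg(T(\xi_s,I_s\cdot),\cdot)=T^0-3U,\qquad \sum_s\tau_s(I_s\cdot,\cdot)=\frac{n+2}{n}T^0+3Sg .
\end{equation}
The third line turns \eqref{L} into
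\begin{equation}\label{L2}
\frac{2(n-1)(2n+1)}{n+2}\,L=4(n-1)(2n+1)Sg+4(n-1)(2n+3)T^0+8(n+2)(2n-1)U .
\end{equation}

\subsection{The Ricci identities}
For a smooth function $f$, let $\gr$ be its horizontal gradient, let $\nabla^2f=\nabla df$, and let $\lap f=-\nabla^2f(e_a,e_a)$ be its sub-Laplacian. In view of \eqref{tor}, the commutation rules for a connection with torsion read
\begin{align}
\nabla^2f(X,Y)-\nabla^2f(Y,X)&=-2\sum_s\omega_s(X,Y)\,df(\xi_s),\label{r1}\\
\nabla^2f(X,\xi_s)-\nabla^2f(\xi_s,X)&=g(T(\xi_s,X),\gr),\label{r2}\\
\nabla^3f(X,Y,Z)-\nabla^3f(Y,X,Z)&=-R(X,Y,Z,\gr)-2\sum_s\omega_s(X,Y)\nabla^2f(\xi_s,Z).\label{r3}
\end{align}

\subsection{The horizontal divergence theorem}
The form $Vol_\eta=\eta_1\wedge\eta_2\wedge\eta_3\wedge\omega_1^{2n}$ is a global volume form. If $M$ is compact, then by \cite{IMV} every horizontal 1-form $\sigma$ satisfies
\begin{equation}\label{stokes}
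\int_M(\nabla_{e_a}\sigma)(e_a)\vol=0 .
\end{equation}

\section{The divergence of the symmetrized Hessian}\label{s:div}

By \eqref{r1}, the symmetric part of the horizontal Hessian of $f$ is
\[
A=A_f=\nabla^2f+\sum_sdf(\xi_s)\,\omega_s,\qquad \tr A=-\lap f .
\]

\begin{thrm}\label{t:div}
For every smooth function $f$, the symmetric tensor $B=(4n-1)A+3\Upsilon A$ satisfies
\begin{equation}\label{key}
\dv B=-(4n-1)\,d(\lap f)+\frac{2(n-1)(2n+1)}{n+2}\,L(\cdot,\gr)\quad\text{on } H .
\end{equation}
\end{thrm}

\begin{proof}
Put $W(X)=\sum_s\nabla^2f(\xi_s,I_sX)$. Contracting \eqref{r3} with $g$ and with $\omega_t$ gives
\begin{align*}
\nabla^3f(e_a,X,e_a)&=-d(\lap f)(X)+Ric(X,\gr)+2W(X),\\
\sum_t\nabla^3f(e_a,I_te_a,I_tX)&=-2n\sum_t\tau_t(I_tX,\gr)-4nW(X).
\end{align*}
For the second line we used $\nabla^3f(I_te_a,e_a,Z)=-\nabla^3f(e_a,I_te_a,Z)$ and $\omega_s(e_a,I_te_a)=4n\delta_{st}$.

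Since $A$ is symmetric and $\Upsilon$ is parallel, the same two contractions of $\nabla A$ are $\dv A(X)$ and $\dv\Upsilon A(X)$. Since $\sum_s\xi_s\otimes\omega_s$ is parallel,
\[
(\nabla_XA)(Y,Z)=\nabla^3f(X,Y,Z)+\sum_s\nabla^2f(X,\xi_s)\,\omega_s(Y,Z).
\]
We have $\sum_t\omega_s(I_te_a,I_tX)=\omega_s(X,e_a)$, so the last sum contributes the same amount to both contractions. By \eqref{r2} and \eqref{sums}, this amount is
\[
\sum_s\nabla^2f(I_sX,\xi_s)=W(X)+(T^0-3U)(X,\gr).
\]
Inserting $Ric$ from \eqref{structure} and $\tau_t$ from \eqref{sums}, we obtain
\begin{align*}
\dv A&=3W-d(\lap f)+\big[2(n+2)Sg+(2n+3)T^0+(4n+7)U\big](\cdot,\gr),\\
\dv\Upsilon A&=-(4n-1)W-\big[6nSg+(2n+3)T^0+3U\big](\cdot,\gr).
\end{align*}
Multiply the first equation by $4n-1$ and the second by $3$, and add. The form $W$ cancels, and the brackets combine to the right-hand side of \eqref{L2}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

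\begin{proof}
Let $\lap f=\lambda f$ with $\lambda>0$ and $f\neq0$. The function $f$ is smooth by hypoellipticity, and $\int_M|\gr|^2\vol=\lambda\int_Mf^2\vol>0$. Since $B$ is symmetric, $\langle B,\nabla^2f\rangle=\langle B,A\rangle$. So \eqref{stokes} for $\sigma=B(\cdot,\gr)$, together with \eqref{key}, gives
\[
\int_M\langle B,A\rangle\vol=\int_M\Big[(4n-1)\lambda|\gr|^2-\frac{2(n-1)(2n+1)}{n+2}L(\gr,\gr)\Big]\vol .
\]
The operator $4n-1+3\Upsilon$ has eigenvalues $4(n+2)$ and $4(n-1)$, and $g$ is an eigenvector for the first. Writing $A=A_0-\frac{\lap f}{4n}g$ with $A_0$ trace-free, we get
\[
\langle B,A\rangle\geq\frac{n+2}{n}(\lap f)^2+4(n-1)|A_0|^2 .
\]
Now $\int_M(\lap f)^2\vol=\lambda\int_M|\gr|^2\vol$ and $4n-1-\frac{n+2}{n}=\frac{2(n-1)(2n+1)}{n}>0$. Therefore
\begin{equation}\label{final}
\lambda\int_M|\gr|^2\vol\geq\int_M\Big[\frac{n}{n+2}L(\gr,\gr)+\frac{2n}{2n+1}|A_0|^2\Big]\vol\geq\frac{n}{n+2}k_0\int_M|\gr|^2\vol ,
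\end{equation}
which is the assertion.
\end{proof}

\begin{rmrk}
If $\lambda=\frac{n}{n+2}k_0$, then \eqref{final} forces $A_0=0$, that is,
\[
\nabla^2f=-\frac{k_0}{4(n+2)}fg-\sum_sdf(\xi_s)\,\omega_s\quad\text{on } H .
\]
This is the equation from which the Obata type theorem of \cite{IPV3} starts. Equality holds on the 3-Sasakian unit sphere, where $k_0=4(n+2)$ and linear functions have eigenvalue $4n$.
\end{rmrk}

\section{Proof of Theorem~\ref{example}}\label{s:example}

We perturb the standard structure $\eta$ of the unit sphere in $\mathbb H^{n+1}$, for which $H_p=(\mathbb Hp)^\perp$, $S=2$ and $T^0=U=0$. Under a conformal change $\bar\eta=\frac1{2h}\eta$, $\bar g=\frac1{2h}g$ of any qc structure one has
\begin{equation}\label{conf}
\begin{gathered}
\bar T^0=T^0+h^{-1}(A_h)_{[-1]},\qquad \bar U=U+(2h)^{-1}\big(A_h-2h^{-1}dh\otimes dh\big)_{[3][0]},\\
\bar S=2hS-\frac{n+2}{n}h^{-1}|\nabla h|^2+\frac1n\tr A_h ,
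\end{gathered}
\end{equation}
where $[3][0]$ denotes the trace-free part of the $[3]$-component. These formulas come from \cite{Biq} and \cite[Section 5]{IMV}, and are collected in \cite[Section 2]{IMV2}.

Write the first quaternionic coordinate as $q=x+y$, with $x$ real and $y$ imaginary, and put $w=1-|q|^2$. We take
\[
2h=1+\eps\phi,\qquad \phi=1-x^2-x^2|y|^2-\tfrac13x^4,\qquad \eps>0 .
\]
Below, the terms $O(1/n)$ are uniform on the unit horizontal bundle, while the terms $O(\eps^2)$ may depend on $n$.

\subsection{The curvature bound}
By \eqref{structure}, $\frac{n}{n+2}L'=2nSg+\alpha T^0+\beta U$, where
\[
\alpha=\frac{2n(2n+3)}{2n+1}=2n+2+O(1/n),\qquad
\beta=\frac{n}{n+2}\Big[4n+10+\frac{3(2n^2+5n-1)}{(n-1)(2n+1)}\Big]=4n+5+O(1/n).
\]
With $A=A_\phi$, the formulas \eqref{conf} give
\[
\frac{n}{n+2}\bar L'=4n\bar g+\eps K+O(\eps^2),\qquad K=(4n\phi+\tr A)g+\alpha A_{[-1]}+\frac\beta2A_{[3][0]} .
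\]

Let $\phi''$ be the Euclidean Hessian of $\phi$ on $\mathbb H=\mathbb R^4$, and let
\[
\psi=\phi-q\cdot\partial\phi=1+x^2+3x^2|y|^2+x^4 .
\]
Fix a unit vector $X\in H_p$ and put $z=dq(X)$. The projection of $(c,0,\dots,0)$ to $\mathbb Hp$ has length $|c||q|$. Hence the adjoint of the $\mathbb H$-linear map $dq:H_p\to\mathbb H$ multiplies lengths by $\sqrt w$. In particular $|z|^2\leq w$ and $|\nabla x|^2=w$. Because $T(\xi_s,\cdot)$ vanishes on $H$, the tensor $A$ is the restriction to $H$ of the Riemannian Hessian of the sphere. Thus
\[
A(X,X)=\phi''(z,z)+\psi-\phi,\qquad A_{[3]}(X,X)=\tfrac14|z|^2\tr\phi''+\psi-\phi,\qquad \tr A=w\tr\phi''+4n(\psi-\phi).
\]
Substitution yields
\begin{equation}\label{K}
\begin{aligned}
K(X,X)&=4n\psi+\alpha\phi''(z,z)+\Big[\Big(1-\frac{\beta}{8n}\Big)w+\Big(\frac\beta8-\frac\alpha4\Big)|z|^2\Big]\tr\phi''\\
&=(2n+2)\big[2\psi+\phi''(z,z)\big]-4\psi+\Big(\frac w2+\frac{|z|^2}{8}\Big)\tr\phi''+O(1/n).
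\end{aligned}
\end{equation}

Split $z=r+v$ into its real and imaginary parts. From $4xr\,(y\cdot v)\leq4x^2|y|^2+|v|^2$ and $r^2+|v|^2\leq w$ we get
\begin{align*}
-\tfrac12\phi''(z,z)&=(1+2x^2+|y|^2)r^2+4xr\,(y\cdot v)+x^2|v|^2\\
&\leq(1+2x^2+|y|^2)w+4x^2|y|^2=\psi-2x^4-|q|^4 .
\end{align*}
So the bracket in the last line of \eqref{K} is at least $2|q|^4$. Moreover $\psi\leq1+4|q|^2$ and $0>\tr\phi''\geq-2-10|q|^2$. It follows that
\[
K(X,X)\geq4(n+1)|q|^4-23|q|^2-\frac{21}4-O(1/n)\geq-\frac{21}4-O(1/n).
\]
Consequently, if $n$ is large and then $\eps$ is small,
\begin{equation}\label{lower}
\frac{n}{n+2}\bar L'\geq\Big(4n-\frac{11}2\eps\Big)\bar g .
\end{equation}

\subsection{The eigenvalue}
We have $Vol_{\bar\eta}=(1+\eps\phi)^{-2n-3}Vol_\eta$. As $\phi$ is even, the function $x$ has mean zero for this volume. Using it in the Rayleigh quotient, and noting that $\int w=4n\int x^2$, we find
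\[
\bar\lambda_1\leq\frac{\int w(1+\eps\phi)^{-2n-2}}{\int x^2(1+\eps\phi)^{-2n-3}}
=4n+4n\eps\Big[(2n+3)\frac{\int x^2\phi}{\int x^2}-(2n+2)\frac{\int w\phi}{\int w}\Big]+O(\eps^2),
\]
where all integrals are taken with respect to $Vol_\eta$. On the sphere, $(x^2,|y|^2,w)$ has the Dirichlet distribution with parameters $(\frac12,\frac32,2n)$. Its moments give
\[
\frac{\int x^2\phi}{\int x^2}=1-\frac{3/2}{2n+3}-\frac{7/2}{(2n+3)(2n+4)},\qquad
\frac{\int w\phi}{\int w}=1-\frac{1/2}{2n+3}-\frac{1}{(2n+3)(2n+4)} .
\]
Hence
\[
\bar\lambda_1\leq4n-\frac{3n(4n+7)}{(n+2)(2n+3)}\,\eps+O(\eps^2).
\]
The fraction tends to $6$ as $n\to\infty$. So for large $n$ and small $\eps$ we have $\bar\lambda_1<4n-\frac{11}2\eps$. Together with \eqref{lower}, this proves Theorem~\ref{example} with $k_0=\frac{n+2}{n}\big(4n-\frac{11}2\eps\big)$. \qed

\end{document}
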